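\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\sdomdim}{\operatorname{sdomdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Higher Auslander algebras of large global dimension]{A direct classification of the higher Auslander Nakayama algebras of large global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Madsen, Marczinzik and Zaimi, of the higher Auslander algebras of global dimension at least $n$ among the Nakayama algebras with $n$ simple modules. In place of the known inductions over smaller algebras we use an explicit normal form, which yields existence and uniqueness at once. We also recover their results on the bounds for the dominant and the global dimension.
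\end{abstract}

\maketitle

\section*{Introduction}

Throughout, algebras are finite dimensional quotients of path algebras over a field $K$ by admissible ideals, and Nakayama algebras are connected and not semisimple unless we say otherwise. Following Iyama \cite{Iya}, an algebra $A$ is a \emph{higher Auslander algebra} if $2\leq \gldim(A)=\domdim(A)<\infty$. Madsen, Marczinzik and Zaimi \cite{MMZ} determined the Nakayama algebras with this property whose global dimension is at least the number of simple modules. In this article we give direct proofs of the three main theorems of \cite{MMZ}.

We keep their terminology. A \emph{CNakayama algebra} is a Nakayama algebra whose quiver is an oriented cycle. The \emph{defect} $\Def(A)$ counts the indecomposable injective modules that are not projective, and the prefix \emph{D1} stands for defect one. The \emph{super dominant dimension} $\sdomdim(A)$ is the sum of the numbers $\domdim(P)$, where $P$ runs through the indecomposable projective modules that are not injective. The first theorem reduces the classification to defect one.

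\begin{theorem*}
Every non-selfinjective Nakayama algebra $A$ with $n$ simple modules satisfies $\sdomdim(A)\leq 2n-\Def(A)$.
\end{theorem*}

The second theorem is the classification itself, and it is our main concern.

\begin{theorem*}
For a Nakayama algebra $A$ with $n$ simple modules, these conditions are equivalent.
\begin{enumerate}
\item $A$ is a higher Auslander algebra and $\gldim(A)\geq n$.
\item $A$ is a D1-CNakayama algebra and $\gldim(A)<\infty$.
\item $\domdim(A)\geq n$ and $\gldim(A)<\infty$.
\end{enumerate}
The global dimension of such an algebra lies between $n$ and $2n-2$, and each value in this range is taken by exactly one of them up to isomorphism.
\end{theorem*}

For $1\leq m\leq n-1$, let $\mathcal Z_{n,m}$ be the algebra in this theorem with global dimension $n+m-1$. The third theorem describes the case of equality in an inequality of Madsen and Marczinzik \cite{MM}.

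\begin{theorem*}
Let $A$ be a CNakayama algebra with $n$ simple modules, and let $2m$ be the least even projective dimension of a simple $A$-module. If $\gldim(A)=n+m-1$, then $A\cong\mathcal Z_{n,m}$. Conversely, for $1\leq m\leq n-1$ the least even projective dimension of a simple $\mathcal Z_{n,m}$-module is $2m$.
\end{theorem*}

The proof of the classification in \cite{MMZ} is an induction along a reduction $A\mapsto eAe$, which is shown to be bijective by computing and counting Kupisch series. It also draws on a lemma from \cite{BFVZ}, on Shen's criterion for finite global dimension \cite{S1}, and on results of Marczinzik about dominant and finitistic dimensions. Sen \cite{Sen2} obtained the list of algebras again, within a more general theory, by reversing his syzygy filtration \cite{Sen1}; see also \cite{STZ}. This is another induction, and it requires comparing the module categories of two algebras.

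Our proof of the classification uses no reduction. For defect one and finite global dimension, the resolution quiver is a cycle with a single tail. The length of the tail, and the side from which it meets the cycle, determine the position of every vertex in the quiver of the algebra. This gives a normal form (Proposition \ref{normalform}). The same two data give the dominant and the global dimension (Proposition \ref{dimensions}). Only textbook facts are used without proof.

The language and several ingredients are known. The function $x\mapsto x+c_x$ goes back to Gustafson \cite{Gus}, and the resolution quiver to Ringel \cite{Rin}. Lemma \ref{finite} combines Shen's criterion with Gustafson's bound. The proof of the first theorem is the counting argument of \cite{MMZ}, carried out with integers instead of sets of modules. Shen \cite{S2} characterised the minimal Auslander-Gorenstein Nakayama algebras by their resolution quivers, and Proposition \ref{dimensions} is close to the defect one case of that work. Using it, Han, Shen and Zhou \cite[Section 4]{HSZ} showed that for a higher Auslander Nakayama algebra of even global dimension, the distance to the cycle decreases strictly between consecutive cyclic vertices. This corresponds to the even case of the last step in the proof of Proposition \ref{normalform}. Linear Nakayama algebras are recovered from ordered trees in a related way in \cite{KMMRS}. To our knowledge the normal form, and the resulting proof without induction, are new.

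\section{Preliminaries}

We refer to \cite{ARS} for the basic theory of Nakayama algebras. Fix $n\geq 1$. By a \emph{class} we mean a residue class modulo $n$, and $\equiv$ denotes congruence modulo $n$.

A \emph{Kupisch function of period $n$} is a non-decreasing map $f\colon\Z\to\Z$ such that $f(x)>x$ and $f(x+n)=f(x)+n$ for all $x$. It defines an algebra $A_f$ with vertex set $\Z/n\Z$, with an arrow $x\to x+1$ whenever $f(x)\geq x+2$, and in which a path of length $f(x)-x$ starting at $x$ is zero. The Nakayama algebra with Kupisch series $[c_0,\dots,c_{n-1}]$ is $A_f$ for $f(x)=x+c_x$, with indices read modulo $n$. Replacing $f$ by a \emph{shift} $x\mapsto f(x+t)-t$ only renames the vertices.

If $f(x)\geq x+2$ for all $x$, then $A_f$ is a CNakayama algebra. Otherwise its quiver has no oriented cycle, and so $\gldim(A_f)\leq n-1$. In the latter case we allow $A_f$ to be disconnected or semisimple.

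For $x<y\leq f(x)$, let $[x,y)$ be the uniserial $A_f$-module with composition factors $S_x,\dots,S_{y-1}$ from top to socle. Every indecomposable module has this form, and $P_x=[x,f(x))$ is the projective cover of $S_x$. We put $[x,x)=0$. The next two lemmas are standard.

\begin{lemma}\label{proj}
For a non-zero module $M=[x_0,x_1)$, define $x_{k+2}=f(x_k)$. Then $\pd(M)$ is the least $k$ with $x_{k+1}=x_{k+2}$, and it is infinite if there is no such $k$. For $k\leq\pd(M)$ we have $\Omega^k(M)=[x_k,x_{k+1})$.
\end{lemma}

\begin{proof}
The projective cover $P_x\to[x,y)$ has kernel $[y,f(x))$.
\end{proof}

Let $g(y)$ be the least $x$ with $f(x)\geq y$. Then $g(y+n)=g(y)+n$, and $f(g(y))=y$ if and only if $y\in f(\Z)$. Recall that $\domdim(M)$ is the degree of the first non-projective term in the minimal injective coresolution of $M$, and that $\domdim(A)$ is the minimum of the numbers $\domdim(P_x)$.

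\begin{lemma}\label{inj}
Let $A=A_f$.
\begin{enumerate}
\item $P_z$ is non-injective if and only if $f(z-1)=f(z)$. There are $\Def(A)$ classes of such $z$, and $f(\Z)$ consists of $n-\Def(A)$ classes.
\item Let $P_z$ be non-injective, and define $w_0=f(z)$, $w_1=z$ and $w_{k+2}=g(w_k)$. Then $\domdim(P_z)$ is the least $k$ with $w_k\notin f(\Z)$, and it is infinite if there is no such $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The longest indecomposable module with socle $S_{y-1}$ is $[g(y),y)$. This is therefore the injective envelope of a non-zero module $[x,y)$, and the cokernel is $[g(y),x)$. The envelope is projective if and only if $y\in f(\Z)$.

(1) The module $P_z$ is injective if and only if $g(f(z))=z$, that is, $f(z-1)<f(z)$. The counts follow because there are $n-\Def(A)$ indecomposable projective-injective modules.

(2) As long as the cosyzygies are non-zero, we have $\Omega^{-k}(P_z)=[w_{k+1},w_k)$, and its envelope is projective if and only if $w_k\in f(\Z)$. The coresolution cannot stop before a non-projective term occurs, since it would then split and $P_z$ would be injective.
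\end{proof}

\section{A bound for the super dominant dimension}

\begin{theorem}\label{bound}
Every non-selfinjective Nakayama algebra $A$ with $n$ simple modules satisfies $\sdomdim(A)\leq 2n-\Def(A)$.
\end{theorem}

\begin{proof}
Write $A=A_f$. For each non-injective $P_z$, put $t_z=\domdim(P_z)$ and list the integers $w_{2i+1}=g^i(z)$ with $2i+1<t_z$. By Lemma \ref{inj}(2) they all lie in $f(\Z)$.

The listed integers are pairwise incongruent, also for different classes $z$. Indeed, if $g^i(z)\equiv g^{i'}(z')$ with $i\geq i'$, then applying $f^{i'}$ gives $g^{i-i'}(z)\equiv z'$. No integer congruent to $z'$ is a value of $g$, because $f(z'-1)=f(z')$. Hence $i=i'$ and $z\equiv z'$.

So each $t_z$ is finite and $\sum_z\lfloor t_z/2\rfloor\leq n-\Def(A)$. The sum has $\Def(A)$ terms, and therefore $\sum_z t_z\leq 2(n-\Def(A))+\Def(A)$.
\end{proof}

\section{The classification for defect one}

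Let $f$ be a Kupisch function of period $n$. The sets $\Z\supseteq f(\Z)\supseteq f^2(\Z)\supseteq\cdots$ are non-empty unions of classes. Let $d$ be minimal with $f^d(\Z)=f^{d+1}(\Z)$, and put $Y=f^d(\Z)$. Since $f(Y)=Y$, the map $f$ permutes the classes in $Y$, and hence it is strictly increasing on $Y$.

\begin{lemma}\label{finite}
The algebra $A_f$ has finite global dimension if and only if $f$ sends each element of $Y$ to the next larger element of $Y$. In that case $\gldim(A_f)\leq 2d$.
\end{lemma}

\begin{proof}
We use Lemma \ref{proj}. If $y<y'<f(y)$ with $y,y'\in Y$, then the sequence $y,y',f(y),f(y'),\dots$ is strictly increasing, so $[y,y')$ has infinite projective dimension. Suppose that there is no such pair, and let $M$ be indecomposable with $\pd(M)\geq 2d$. The integers $x_{2d}<x_{2d+1}\leq f(x_{2d})$ lie in $Y$, so $x_{2d+1}=f(x_{2d})$ and $\pd(M)=2d$.
\end{proof}

Now assume that $A_f$ has defect one and finite global dimension. Then $f$ is not surjective, so $1\leq d\leq n-1$. Define the \emph{height} $h(x)$ of an integer $x$ as the least $k\geq 0$ with $f^k(x)\in Y$, and let $P_z$ be the non-injective indecomposable projective module. We need two observations.

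\begin{enumerate}
\item[(a)] \emph{For $1\leq h\leq d$ the integers of height $h$ form one class, and those of height $d$ are the ones outside $f(\Z)$. The remaining $p=n-d$ classes form $Y$.}

Indeed, the complement of $f(\Z)$ is a single class $b+n\Z$. For $k<d$, the non-empty set $f^k(\Z)\setminus f^{k+1}(\Z)$ is contained in the class of $f^k(b)$, and so it is this class. These $d$ classes make up $\Z\setminus Y$, and $f^k(b)$ has height $d-k$.

\item[(b)] \emph{Up to translation by $n\Z$, the only two distinct integers with the same image under $f$ are $z-1$ and $z$. One of them has height $1$ and the other has height $0$.}

The first claim follows from Lemma \ref{inj}(1), as $n\geq 2$. The second holds because an integer of height $1$ has the same image as some element of $Y$.
\end{enumerate}

We record the length of the tail and its side in a single number:
\[
r(f)=\begin{cases}2d-1&\text{if $z$ has height $1$,}\\ 2d&\text{if $z-1$ has height $1$.}\end{cases}
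\]
Note that $1\leq r(f)\leq 2n-2$.

\begin{proposition}\label{dimensions}
If $A_f$ has defect one and finite global dimension, then
\[\domdim(A_f)=\gldim(A_f)=r(f).\]
\end{proposition}

\begin{proof}
In Lemma \ref{inj}(2) we have $w_0\in f(\Z)$, $w_1=z$ and $w_2=z-1$. For $w\in f(\Z)$, the integer $g(w)$ is a preimage of $w$. Its height is thus $h(w)+1$ if $h(w)\geq1$, and at most $1$ if $h(w)=0$. By (a), the one of $w_1,w_2$ with height $1$ leaves $f(\Z)$ after exactly $d-1$ applications of $g$, while the other needs at least $d$. Hence $\domdim(A_f)=\domdim(P_z)=r(f)$. In particular $P_z$ has injective dimension at least $r(f)$, and so
\[r(f)\leq\gldim(A_f)\leq 2d.\]
If some indecomposable module has projective dimension $2d$, then its sequence satisfies $x_{2d-1}<x_{2d}$ and $f(x_{2d-1})=f(x_{2d})$. By (b) we get $z\equiv x_{2d}\in Y$, and so $r(f)=2d$. Thus $\gldim(A_f)=r(f)$ in both cases.
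\end{proof}

We come to the normal form. Given $n$ and $1\leq r\leq 2n-2$, put $d=\lceil r/2\rceil$ and $p=n-d$, and let
\[
X_{n,r}=\{(j,0)\mid j\in\Z\}\ \cup\ \{(j,h)\in\Z^2\mid 1\leq h\leq d\text{ and $p$ divides }j+h\}.
\]
The elements with the same $j$ form a \emph{column}. We order the columns by $j$. Within a column we order by increasing $h$ if $r$ is odd, and by decreasing $h$ if $r$ is even. Define maps $F,T\colon X_{n,r}\to X_{n,r}$ by
\[
F(j,h)=(j+1,\max\{h-1,0\}),\qquad T(j,h)=(j+p,h).
\]

\begin{proposition}\label{normalform}
Let $1\leq r\leq 2n-2$. Up to shift, there is exactly one Kupisch function $f$ of period $n$ such that $A_f$ has defect one and global dimension $r$. It is obtained from $F$ by identifying the ordered set $X_{n,r}$ with $\Z$.
\end{proposition}

\begin{proof}
\emph{Existence.} The columns are finite and non-empty, so $X_{n,r}$ is order isomorphic to $\Z$. The map $T$ is an order automorphism which moves elements upwards and has $p+d=n$ orbits, so it becomes $x\mapsto x+n$. The map $F$ is non-decreasing, commutes with $T$ and satisfies $F(x)>x$. It is therefore a Kupisch function of period $n$.

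For $k\leq d$, the image of $F^k$ consists of the pairs with $h\leq d-k$. So the defect is one, the images stabilise after exactly $d$ steps, and $Y=\{(j,0)\mid j\in\Z\}$. By Lemma \ref{finite} the global dimension is finite. The elements $(-1,0)$ and $(-1,1)$ have the same image, and $(-1,1)$ is the larger one exactly when $r$ is odd. Hence $r(F)=r$, and Proposition \ref{dimensions} gives the global dimension.

\emph{Uniqueness.} Let $A_f$ have defect one and global dimension $r$. Then $r(f)=r$ by Proposition \ref{dimensions}, so the numbers $d$ and $p$ attached to $f$ are those of $X_{n,r}$. List $Y$ increasingly as $(y_i)_{i\in\Z}$, choosing for $y_0$ the image of an integer of height $1$. By Lemma \ref{finite} and (a) we have $f(y_i)=y_{i+1}$ and $y_{i+p}=y_i+n$. Define $j\colon\Z\to\Z$ by $f^d(x)=y_{j(x)+d}$. Then $j$ is non-decreasing, and
\[
j(y_i)=i,\qquad j(f(x))=j(x)+1,\qquad j(x+n)=j(x)+p.
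\]
By (a) and the choice of $y_0$, the map $j$ sends the class of height $h\geq1$ bijectively onto $-h+p\Z$. Hence $x\mapsto(j(x),h(x))$ is a bijection $\Z\to X_{n,r}$, and it turns $f$ into $F$.

It remains to see that this bijection preserves the order. As $j$ is non-decreasing, we only have to compare $x$ and $x'$ with $j(x)=j(x')$ and $h(x)<h(x')=h$. The integers $f^{h-1}(x)$ and $f^{h-1}(x')$ have heights $0$ and $1$. Their images lie in $Y$ and have the same value of $j$, so these images are equal. By (b) and the definition of $r(f)$, we get $f^{h-1}(x)<f^{h-1}(x')$ if $r$ is odd, and $f^{h-1}(x)>f^{h-1}(x')$ if $r$ is even. Since $f$ is non-decreasing, the same inequality holds between $x$ and $x'$, as required.
\end{proof}

The classification now follows.

\begin{theorem}\label{main}
For a Nakayama algebra $A$ with $n$ simple modules, these conditions are equivalent.
\begin{enumerate}
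\item $A$ is a higher Auslander algebra and $\gldim(A)\geq n$.
\item $A$ is a D1-CNakayama algebra and $\gldim(A)<\infty$.
\item $\domdim(A)\geq n$ and $\gldim(A)<\infty$.
\end{enumerate}
The global dimension of such an algebra lies between $n$ and $2n-2$, and each value in this range is taken by exactly one of them up to isomorphism.
\end{theorem}

\begin{proof}
Clearly (1) implies (3).

Assume (3). Being of finite global dimension and not semisimple, $A$ is not selfinjective. Theorem \ref{bound} gives $n\Def(A)\leq\sdomdim(A)<2n$, so $\Def(A)=1$. By Proposition \ref{dimensions} we have $\gldim(A)=\domdim(A)\geq n$, so the quiver of $A$ is a cycle. This is (2).

Assume (2). By Proposition \ref{dimensions} we have $\domdim(A)=\gldim(A)=r$ with $1\leq r\leq 2n-2$. Suppose that $r\leq n-1$. The series $[2,\dots,2,1,\dots,1]$ with $r$ entries $2$ and $n-r$ entries $1$ defines a Kupisch function whose algebra has defect one and global dimension $r$. By the uniqueness in Proposition \ref{normalform}, this algebra is isomorphic to $A$. But its quiver is not a cycle. Hence $r\geq n\geq 2$, which gives (1).

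Finally, let $n\leq r\leq 2n-2$. By Proposition \ref{normalform} there is exactly one algebra $A_f$ with $n$ simple modules, defect one and global dimension $r$. Since $r\geq n$, it is a CNakayama algebra, and so it satisfies (2).
\end{proof}

Thus $\mathcal Z_{n,m}$ is the algebra of the map $F$ on $X_{n,n+m-1}$.

\begin{example}
Let $n=7$ and $r=8$, so that $d=4$ and $p=3$. One period of $X_{7,8}$ is
\[(0,3)<(0,0)<(1,2)<(1,0)<(2,4)<(2,1)<(2,0).\]
If we number these elements $0,\dots,6$, then $F$ sends them to $2,3,5,6,7,8,8$. So $\mathcal Z_{7,2}$ has Kupisch series $[2,2,3,3,3,3,2]$. Reversing each column gives $X_{7,7}$ and the Kupisch series $[2,2,2,2,3,2,2]$ of $\mathcal Z_{7,1}$.
\end{example}

\section{Equality in the bound for the global dimension}

Sen \cite[Section 5]{Sen1} lowered the bound $n+m-1$ of \cite{MM} by taking into account the number of relations, which is $n-\Def(A)$. We need a bound of this kind and do not claim it as new. Restricting $f$ to its image, as in the proof below, is the combinatorial form of Sen's syzygy filtration.

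\begin{proposition}\label{gldimbound}
Let $A$ be a CNakayama algebra of finite global dimension with $n$ simple modules. If some simple module has projective dimension $2m$, then $\gldim(A)\leq n+m-\Def(A)$.
\end{proposition}

\begin{proof}
Write $A=A_f$ and let $\pd(S_x)=2m$. We have $m\geq 1$ because no simple module is projective, and $m\leq d$ by Lemma \ref{finite}. So the chain $f(\Z)\supset\dots\supset f^m(\Z)$ is strictly decreasing, and $W=f^m(\Z)$ consists of $n'\leq n-\Def(A)-(m-1)$ classes.

Numbering $W$ increasingly turns $f|_W$ into a Kupisch function $f'$ of period $n'$. Put $u=f^m(x)$. Lemma \ref{proj} gives $f^m(x+1)=f(u)$, so $u$ and $f(u)$ are consecutive in $W$. Hence the quiver of $A_{f'}$ has no oriented cycle, and $\gldim(A_{f'})\leq n'-1$.

Let $M$ be an indecomposable $A$-module with $\pd(M)\geq 2m$. The part $x_{2m},x_{2m+1},\dots$ of its sequence lies in $W$ and is the sequence of an indecomposable $A_{f'}$-module. Lemma \ref{proj} now gives $\pd(M)\leq 2m+n'-1\leq n+m-\Def(A)$.
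\end{proof}

\begin{theorem}
Let $A$ be a CNakayama algebra with $n$ simple modules, and let $2m$ be the least even projective dimension of a simple $A$-module. If $\gldim(A)=n+m-1$, then $A\cong\mathcal Z_{n,m}$. Conversely, for $1\leq m\leq n-1$ the least even projective dimension of a simple $\mathcal Z_{n,m}$-module is $2m$.
\end{theorem}

\begin{proof}
If $\gldim(A)=n+m-1$, then $A$ is not selfinjective and Proposition \ref{gldimbound} forces $\Def(A)=1$. So $A\cong\mathcal Z_{n,m}$ by Theorem \ref{main}.

For the converse, Proposition \ref{gldimbound} shows that no simple $\mathcal Z_{n,m}$-module has even projective dimension less than $2m$. It therefore suffices to find one with even projective dimension at most $2m$. We work in $X_{n,r}$ with $r=n+m-1$.
\begin{itemize}
\item If $r=2d$, then $m=d-p+1$. Take $x=(-m-1,0)$ and $x'=(-m,m)$.
\item If $r=2d-1$, then $m=d-p$. Take $x=(-m-1,m+1)$ and $x'=(-m,0)$.
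\end{itemize}
In both cases $x$ is the last element of its column and $x'$ is the first element of the next column, so $[x,x')$ is simple. Since $F^m(x')=(0,0)=F^{m+1}(x)$, its projective dimension is at most $2m$ by Lemma \ref{proj}. It is not odd, because $F^k(x)$ and $F^k(x')$ lie in different columns for every $k$.
\end{proof}

\end{document}
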